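# Local cut detection by Ford–Fulkerson and a shuffled deck

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forster and Yang showed that a directed cut with at most $k$ edges, whose side containing a given vertex has at most $\Delta$ interior edges, can be detected in time $O((k^2+1)(\Delta+k))$. We give a simpler, self-contained proof. We run the Ford–Fulkerson algorithm towards an artificial sink, and a shuffled deck of cards decides which edges are redirected to that sink. The searches need no budget. The analysis consists of one counting identity, with no case distinction on where a path ends, and one exchange of two cards.

## 1. The theorem

Let $G=(V,E)$ be a directed graph with a starting vertex $s$. A *query* $(v,j)$ returns the $j$-th outgoing edge of $v$ or reports that there is none. As in [FY], drawing a uniform random integer takes constant time, and a hash table operation takes expected constant time.

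For $S\subseteq V$, let $d(S)$ be the number of edges leaving $S$. An edge is *interior* to $S$ if both its ends lie in $S$. Given integers $k\ge0$ and $\Delta\ge1$, a *target* is a set $C\ni s$ with $d(C)\le k$ and at most $\Delta$ interior edges.

A set $U\ni s$ is *minimal* if $d(S)>d(U)$ whenever $s\in S\subsetneq U$. This is the minimality proved in [FY, Lemma 2.2]. The condition $s\in S$ is implicit in the definition there, and it is necessary, as $k=0$ and a single edge $(s,v)$ show.

**Theorem.** *Let $0<p<1$ and $L=\lceil\log_2\frac1{1-p}\rceil$. There is a randomized algorithm that makes $O((k+1)\Delta L)$ queries and returns a set $U\subseteq V$ such that:*

1. *If a target exists, then $U\neq\emptyset$ with probability at least $p$.*
2. *If $U\neq\emptyset$, then $s\in U$, $d(U)\le k$, $U$ is minimal, and at most $2(k+1)\Delta$ edges have their tail in $U$.*

*If each query takes expected constant time, the worst-case running time is $O((k+1)^2\Delta L)$.*

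This contains the main theorem of Forster and Yang [FY, Theorem 1.6]. Their theorem allows $O((k^2+1)(\Delta+k)L)$ queries and time, and $O((k+1)(\Delta+k))$ interior edges in $U$.

## 2. Previous proofs and what is new

Chechik et al. [CHILP] introduced path reversal for this problem and obtained a deterministic algorithm with running time $k^{O(k)}\Delta$. Forster and Yang [FY] and, independently, Nanongkai, Saranurak and Yingchareonthawornchai [NSY2] reduced the dependence on $k$ to quadratic. The two papers were merged into [FNSYY], which contains the two simplest proofs I know. Write $\nu=\Delta+k$.

**(A) Budget and sample** ([FY]; [FNSYY, Appendix A]). In each round, search until a budget of $\Theta(k\nu)$ edges is spent, sample one of these edges, and reverse the path to it. This takes $O(k^2\nu)$ queries and time.

**(B) A coin for each new edge** ([NSY2]; [FNSYY, Section 3]). Stop at each newly read edge with probability $\Theta(1/\nu)$ and reverse the path to it. Give up when a global budget is spent. This takes $O(k\nu)$ queries and $O(k^2\nu)$ time.

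Franck and Yingchareonthawornchai [FrY] give variants of both, including one that samples from a fixed number of new edges in each round. Recent papers continue to use these algorithms [GKKPP, AHKR, PPRV].

Our proof keeps the path reversal of [CHILP] and the idea from (B) of making one random decision when an edge is first read. It makes two changes.

**A chosen edge is redirected to an artificial sink.** In (A) and (B), a path may end inside or outside the set under study. Both therefore need a reversal lemma with two cases. Both must also control how reversals change the set of edges with tail in that set: [FY] has a special sampling rule for reversed edges, and [FNSYY] tracks volume as a second invariant. Our paths all end at the sink, so every reversal lowers every cut by exactly one. A single identity then gives the cut bound, minimality, and the condition for failure.

**The decisions are dealt from a finite deck.** The deck has exactly as many red cards as there are searches, so it cannot run out, and this alone keeps the algorithm local. Proof (A) must show that the last search finishes within its budget. Proof (B) must bound a second failure event, that the budget is exceeded. Neither step is needed here. In place of their probability estimates we use the exchange argument from the classical "next card red" puzzle [W].

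Artificial sinks are standard in deterministic local flow algorithms [OZ, NSY1], where every vertex is joined to the sink by an edge of suitable capacity. The saving of a factor $k$ in queries over [FY] is already achieved by (B). The contribution here is the simpler algorithm and proof. Replacing $\Delta+k$ by $\Delta$ is a small by-product.

## 3. The algorithm

One *trial* runs $k+1$ rounds of the augmenting path algorithm [FF] on a working graph $H$. Initially $H$ is $G$ together with a new isolated vertex $t$.

> Shuffle a deck of $M=2(k+1)\Delta$ cards, exactly $k+1$ of which are red.
>
> **Dealing rule.** The first time in the trial that an edge $(u,v)$ is examined, deal it the next card. If the card is red, call the edge *red* and replace it in $H$ by $(u,t)$ before following it.
>
> **Repeat $k+1$ times:** Search $H$ from $s$, one edge at a time, stopping as soon as $t$ is reached. If $t$ is not reached, **return** the set $U$ of vertices reached. Otherwise reverse the edges of the $s$–$t$ path found.
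>
> **Return** $\emptyset$.

The search may be breadth-first or depth-first, with any deterministic order of scanning edges. An edge keeps its identity when it is redirected or reversed, so it receives at most one card.

## 4. Proof of the theorem

**Locality.** A red card ends the current search at once, because its edge leads to $t$. So the last of the $k+1$ red cards can be dealt only at the very end of the last search. Hence the deck never runs out, and at most $M$ distinct edges are examined. If a nonempty set $U$ is returned, then every edge of $G$ with tail in $U$ has been examined, so there are at most $M$ such edges.

**The identity.** Let $s\in S\subseteq V$. At any moment, let $d_H(S)$ be the number of edges of $H$ leaving $S$. Let $r(S)$ be the number of red edges that are interior to $S$ in $G$, and let $i$ be the number of paths reversed so far. Then

$$d_H(S)=d(S)+r(S)-i. \tag{$*$}$$

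Indeed, this holds initially. Redirecting an edge to $t$ raises $d_H(S)$ by one if the edge was interior to $S$, and otherwise leaves it unchanged. An $s$–$t$ path leaves $S$ exactly once more than it enters $S$, so reversing it lowers $d_H(S)$ by one.

**A returned set is correct.** Suppose a search misses $t$ and returns $U$. Then $s\in U$, $i\le k$ and $d_H(U)=0$. So $(*)$ gives

$$d(U)=i-r(U)\le k.$$

If $s\in S\subsetneq U$, then $d_H(S)>0$, because the search got out of $S$. Also $r(S)\le r(U)$. So $(*)$ gives

$$d(S)>i-r(S)\ge i-r(U)=d(U),$$

and $U$ is minimal. This proves part 2.

**A trial succeeds with probability at least $1/2$.** Fix a target $C$. If the trial returns $\emptyset$, then $i=k+1$, and $(*)$ gives

$$r(C)\ge k+1-d(C)\ge1.$$

So one of the at most $\Delta$ interior edges of $C$ is red. By the union bound, it suffices to show that each fixed edge $e$ becomes red with probability at most $1/(2\Delta)$.

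Let $A_j$ be the event that $e$ is dealt the $j$-th card. These events are disjoint, and $A_j$ is determined by the first $j-1$ cards. Exchanging card $j$ with the bottom card therefore preserves both $A_j$ and the uniform distribution of the deck. Hence

$$\Pr[e\text{ is red}]=\sum_{j=1}^M\Pr[A_j,\ \text{card }j\text{ is red}]=\sum_{j=1}^M\Pr[A_j,\ \text{card }M\text{ is red}]\le\frac{k+1}{M}=\frac1{2\Delta}.$$

**Cost and repetition.** We store only the examined part of $H$. For each vertex reached, a hash table holds a list of its examined incident edges and records how far its outgoing list in $G$ has been read. Each stored edge records its current tail and head. To scan $v$, go through the stored edges whose current tail is $v$, and then query its unread edges one at a time.

At most $M+1$ vertices of $G$ are reached, and each causes at most one query that returns no edge. So a trial makes at most $2M+1$ queries. The shuffle, each search and each reversal take expected time $O(M)$. Thus the expected time of a trial is at most some $T=O((k+1)^2\Delta)$.

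As in [FY], abort a trial with output $\emptyset$ once it has used time $4T$. By Markov's inequality this happens with probability at most $1/4$. If a target exists, a trial now fails with probability at most $3/4$. Run $3L$ independent trials and return the first nonempty output, or $\emptyset$ if there is none. The failure probability is at most $(3/4)^{3L}\le2^{-L}\le1-p$. This proves part 1 and the bounds on queries and time. ∎

## 5. Two remarks

Neither remark is needed for the theorem. Both use the fact that $(*)$ holds however the red edges are chosen.

**Approximate cuts.** For an integer $\gamma\ge0$, use $K=k+1+\gamma$ rounds and $K$ red cards, in a deck of size $M=\max\{K,\lceil4K\Delta/(\gamma+1)\rceil\}$. A nonempty output $U$ has $d(U)\le k+\gamma$, and at most $M$ edges have their tail in it. By $(*)$, failure forces $r(C)\ge\gamma+1$ for a fixed target $C$. The card exchange gives $\mathbb E[r(C)]\le\Delta K/M\le(\gamma+1)/4$, so by Markov's inequality a trial fails with probability at most $1/4$. It uses $O(M)$ queries and $O(KM)$ expected time. This recovers the trade-off of [FNSYY, Theorem 3.1].

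**The query bound needs no randomness.** Discard the deck and run up to $\Delta+1$ trials, each starting afresh from $G$, while remembering all query answers. In each trial, make an examined edge red exactly when no earlier trial examined it.

Every examined edge is then red in exactly one trial, and each trial has at most $k+1$ red edges. So at most $(k+1)(\Delta+1)$ edges are examined in total. The interior edges of a target can spoil at most $\Delta$ trials, so some trial succeeds. Thus parts 1 and 2 hold deterministically with $O((k+1)\Delta)$ queries.

This pigeonhole argument resembles the use of disjoint bases for the nearest codeword problem [BK]. The resulting time bound is quadratic in $\Delta$, so it does not answer the question in [FY] about derandomizing the running time.
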